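\documentclass[11pt, a4paper]{amsart}
\usepackage[margin = 2.7cm]{geometry}
\usepackage{amsmath, amssymb, mathtools, enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newtheorem{pp}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\dt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\ua}{u_{\mathrm{app}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title[Global smooth solutions without conditions at infinity]{Global smooth solutions of the Navier--Stokes and Euler equations without conditions at infinity}
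\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for the incompressible Navier--Stokes and Euler equations in $\Rn$, $n \geq 2$, with no condition at spatial infinity.
We prove that every smooth divergence-free initial velocity and every smooth force admit a solution which is smooth on $[0,\infty) \times \Rn$.
Moreover, every smooth solution on a compact time interval has a smooth continuation to all later times.
In particular, the bound on the energy cannot be deleted from the recent breakdown theorems.
The proof cancels the nonlinearity, one thin layer at a time, by the Stokes drift of complex geometric optics solutions that are exponentially small in the interior.
\end{abstract}

\maketitle

\section{Introduction}
The Navier--Stokes and Euler equations describe the motion of an incompressible fluid.
In the whole space they are usually supplemented by a condition at infinity, such as the bound on the energy in the Millennium problem \cite{Fe}.
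This paper is about the global existence problem that remains when no such condition is imposed, either on the data or on the solution.

To be precise, let $n \geq 2$ and $\nu \geq 0$, and consider
\begin{equation}\label{eq_ns}
\begin{aligned}
\dt u + (u \cdot \nabla) u - \nu \Delta u + \nabla p &= f, &\ & \text{on } [0,\infty) \times \Rn,\\
\dv u &= 0, &\ & \text{on } [0,\infty) \times \Rn,\\
u &= u_0, &\ & \text{for } t = 0,
\end{aligned}
\end{equation}
where $u$ is the velocity, $p$ is the pressure, and $f$ is the force.
For $n = 3$ and $\nu > 0$, smooth solutions of bounded energy can fail to exist in two ways.
Tao \cite[Theorem 1.12]{Ta} found a smooth $u_0 \in H^1(\mathbb{R}^3)$ for which, with $f = 0$, there is no such solution on any interval $[0,T]$.
OpenAI \cite{O1} found a smooth compactly supported force for which the solution starting from rest blows up in finite time; see \cite{LR} for a simplified proof, and \cite{O2, Zh} for blow-up of the unforced Euler equations.
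These results leave open whether there are smooth data for which (\ref{eq_ns}) has no smooth solution at all.
We show that there are none.

\subsection*{Main results}
Smoothness is always understood up to and including $t = 0$, and it carries no bound at infinity.

\begin{thm}\label{thm1}
Let $n \geq 2$ and $\nu \geq 0$.
Suppose $u_0 \in C^\infty(\Rn; \Rn)$ with $\dv u_0 = 0$, and $f \in C^\infty([0,\infty) \times \Rn; \Rn)$.
Then (\ref{eq_ns}) has a solution
\[
u \in C^\infty([0,\infty) \times \Rn; \Rn), \qquad p \in C^\infty([0,\infty) \times \Rn).
\]
\end{thm}

Thus, if the energy condition is deleted from \cite{Fe}, then the existence statement (A) there becomes true and the breakdown statement (C) becomes false.

For the proof, we enlarge a box on which a solution is known, one face at a time, and we change the solution by a small amount in $C^k$ away from that face.
Near the face we first replace the transporting velocity $u$ by $u + S$, where the drift $S$ is chosen to cancel the nonlinearity.
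We then produce $S$ as the Stokes drift of a potential flow $\ep^{-1} V(t, t/\ep^2, x)$.
The difficulty is that $V$ is analytic in $x$, so it cannot vanish in the interior, whereas this large and fast flow has to be small there in $C^k$.
Hence $V$ must depend on $\ep$.
We build it from harmonic exponentials whose complex frequencies have size $\log(1/\ep)$, and we keep their exponential weight through all orders of an asymptotic expansion.
The layer gained in one step has a thickness that depends only on $k$, and not on the solution.
This is why the process reaches infinity.

The construction allows us to prescribe the whole Taylor series of the solution at the initial time, which gives our second result.

\begin{thm}\label{thm2}
Let $n \geq 2$, $\nu \geq 0$, $T > 0$, and $f \in C^\infty([0,\infty) \times \Rn; \Rn)$.
Suppose $(u,p)$ is smooth and satisfies (\ref{eq_ns}) on $[0,T] \times \Rn$.
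Then $(u,p)$ extends to a smooth solution of (\ref{eq_ns}) on $[0,\infty) \times \Rn$.
\end{thm}

For example, each of the singular solutions in \cite{O1, O2} coincides, up to any given time before its blow-up, with a global smooth solution having the same force.
We stress that our solutions come with no bound on their growth in $x$, and that solutions in this class are never unique.
The theorems make no assertion about the regularity of finite energy solutions.

Earlier existence results for smooth solutions restrict the growth of the data.
Solutions for a short time are constructed for bounded data in \cite{GIM}, for data of size $O(|x|^\kappa)$ with $\kappa < 1/2$ in \cite{MT}, and for a class of linearly growing data in \cite{HS}.
See \cite{CK} for global solutions of the planar Euler equations with unbounded velocity.
Most recently, Cheskidov and Hou \cite{CH} constructed, for every divergence-free distribution on the torus, a Navier--Stokes solution with this initial value which is smooth for $t > 0$. Their statement does not include smoothness at $t = 0$.
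For arbitrary smooth data on $\Rn$, we are not aware of an earlier proof of existence, even for a short time.

For linear equations with constant coefficients, solvability in a half-space without growth conditions is characterized by H\"ormander \cite[Section 12.8]{Ho}.
The passage from an approximation theorem to a global existence theorem goes back to Malgrange \cite{Ma}.
Approximation theorems of Runge type are proved for parabolic equations in \cite{EGP} and for the Stokes system in \cite{HiS}.
They do not extend perturbatively to (\ref{eq_ns}), because the approximating solutions are very large outside the set of approximation.
On a bounded domain one can avoid singularities by boundary control \cite{Co, Gl, FI}, but those constructions send a large flow through the whole domain.

The closest work to ours is that of Huang, Liu and Zhuo \cite{HLZ} on the controllability problem of Lions.
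They prescribe a drift and realize it as the Stokes drift of oscillating harmonic gradients, by a density argument related to the linearized Calder\'on problem \cite{Ca, DKSU}.
We use the same mechanism.
In \cite{HLZ} the profile is fixed before $\ep \to 0$ and the aim is to reach a final state, while we need the quantitative construction of Section \ref{sec_goc} to preserve the solution in the interior at all times.
The averaged equation is due to Craik and Leibovich \cite{CL}, see \cite{YK} for its geometric form.
Uniform bounds for right inverses of exponentially conjugated operators come from inverse problems \cite{SU, Is, Ha}.

The plan of the paper is as follows.
Section \ref{sec_prelim} contains the notation, a weighted right inverse of the Laplacian, and a stability estimate.
In Section \ref{sec_drift} we solve the equation with a drift.
In Section \ref{sec_goc} we remove the drift by a geometric optics construction.
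Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec_global}, and the stability estimate is proved in the Appendix.

\section{Preliminaries}\label{sec_prelim}
\subsection{Notation}
We fix $n \geq 2$, $\nu \geq 0$ and $T > 0$. All functions are smooth.
A \textit{box} is a product of $n$ compact intervals of positive length, and $Q' \Subset Q$ means that $Q'$ lies in the interior of $Q$.
For functions of $(t,x)$, the words ``on $Q$'' or ``on $\Rn$'' include all $t \in [0,T]$, and supports refer to $x$.
Convergence on $Q$ means uniform convergence on $[0,T] \times Q$ of every derivative in $(t,x)$.
We write $|F|_k = \max_{|\alpha| \leq k} |\partial_{t,x}^\alpha F|$.
A function is \textit{flat} if it vanishes at $t = 0$ together with all its derivatives.

For a vector field $v$, let $(Dv)_{ij} = \partial_j v_i$ and $\curl v = Dv - (Dv)^\top$.
We write $v \equiv w$ if $\curl (v - w) = 0$.
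Let $\bP$ be the Leray projection in $L^2(\Rn)$, whose kernel consists of the curl-free fields. We set
\[
B(v,w) = (\curl w) v, \qquad L_v w = (v \cdot \nabla) w + (Dv)^\top w, \qquad [v,v'] = (v \cdot \nabla) v' - (v' \cdot \nabla) v.
\]
Here $L_v w$ is the Lie derivative of $w$, regarded as a one-form. It maps gradients to gradients, and
\begin{equation}\label{eq_lie}
B(v,w) = L_v w - \nabla (v \cdot w), \qquad B(v, \nabla h) = 0, \qquad L_v L_{v'} - L_{v'} L_v = L_{[v,v']}.
\end{equation}
The pullback $\Phi^* w = (D\Phi)^\top (w \circ \Phi)$ by a time-dependent diffeomorphism also maps gradients to gradients.
The formula for the time derivative of a pullback gives
\begin{equation}\label{eq_pull}
\Phi^* (\dt w + B(b,w)) \equiv \dt (\Phi^* w) + B(\tilde b, \Phi^* w), \qquad \text{if } b \circ \Phi = \dt \Phi + (D\Phi) \tilde b.
\end{equation}

On a convex set with a base point $x_0$, put $y = x - x_0$ and $x_s = x_0 + sy$. We use the Poincar\'e formulas
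\begin{align}
\cR F(x) &\coloneqq \int_0^1 s \, (\curl F)(x_s) y \dd s = F(x) - \nabla \int_0^1 F(x_s) \cdot y \dd s, \label{eq_R}\\
\cA v(x) &\coloneqq \int_0^1 s^{n-2} \big( v(x_s) \otimes y - y \otimes v(x_s) \big) \dd s, \qquad \dv \cA v = v \ \text{ if } \dv v = 0, \label{eq_A}
\end{align}
where $(\dv A)_i = \sum_j \partial_j A_{ij}$. The divergence of any antisymmetric matrix field is a divergence-free vector field. Define
\[
\cN(b,w) = \dt w - \nu \Delta w + B(b,w).
\]
Then $w \equiv w'$ implies $\cN(b,w) \equiv \cN(b,w')$.
Since $B(u,u) = (u \cdot \nabla) u - \nabla |u|^2/2$, formula (\ref{eq_R}) shows that $u$ satisfies the first equation in (\ref{eq_ns}) with a smooth pressure if and only if $\cN(u,u) \equiv f$.

For each box $Q$ we fix a linear operator $E_Q$ which extends functions on $Q$ to functions supported in a fixed larger box, and which is bounded in every $C^m$ norm \cite{Se}.
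It acts only in $x$, so it commutes with $\dt$ and preserves flatness.

\subsection{A weighted right inverse}
The following construction is due to H\"ahner \cite{Ha}.

\begin{lm}\label{lm_green}
Let $Q$ be a box. For $\rho \geq 1$, there is a linear operator $G_\rho$ on $C^\infty(Q; \mathbb{R})$ such that $\Delta G_\rho g = g$ and
\[
\| e^{-\rho x_1} G_\rho g \|_{C^m(Q)} \leq C_m \| e^{-\rho x_1} g \|_{C^{m+n}(Q)}, \qquad m \geq 0,
\]
with $C_m$ independent of $\rho$.
\end{lm}
\begin{proof}
Take a cube of side $\ell$ whose interior contains the supports of the extensions.
On this cube, expand $E_Q(e^{-\rho x_1} g)$ in the orthogonal basis $e^{i \xi \cdot x}$, where $\xi \in \frac{2\pi}{\ell} (\mathbb{Z}^n + \frac12 e_1)$.
At these frequencies, the symbol $\rho^2 - |\xi|^2 + 2 i \rho \xi_1$ of $e^{-\rho x_1} \Delta e^{\rho x_1}$ has modulus at least $2\pi/\ell$.
Division by the symbol is therefore bounded in $H^{m+n}$, uniformly in $\rho$.
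We divide, take the real part, multiply by $e^{\rho x_1}$, and use the Sobolev embedding.
\end{proof}

\subsection{A stability estimate}
Let $m_0 = \lfloor n/2 \rfloor + 2$.
Let $K, K'$ be fixed time-independent linear operators on vector fields, bounded on $H^m(\Rn)$ for all integers $m \geq m_0$. Consider
\begin{equation}\label{eq_r}
\dt r - \nu \Delta r + \bP \big( B(Y + b + Kr, r) + M K' r \big) = \bP R, \qquad r(0) = 0,
\end{equation}
where
\begin{equation}\label{eq_Y}
Y = (I - D\Xi)^{-1} \dt \Xi.
\end{equation}
The vector fields $\Xi, b, R$ and the matrix field $M$ are defined on $\Rn$ and depend on an integer $N$.
The field $Y$ may be large, but it comes from a family of diffeomorphisms close to the identity.
The norms below are taken in $x \in \Rn$, uniformly in $t \in [0,T]$, and are finite for each $N$.

\begin{pp}\label{pp_stab}
Let $\Lambda = \Lambda_N \geq 1$ and $\mu = \mu_N > 0$. Suppose that for all $l, m \geq 0$, as $N \to \infty$,
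\begin{gather*}
\|\Xi\|_{C^m} = o(1), \qquad \|(b,M)\|_{C^m} = O(1), \\
\|\dt^l (Y,b,M)\|_{C^m} = O(\Lambda^{l+1}), \qquad \|\dt^l R\|_{H^m} = O(\mu \Lambda^l).
\end{gather*}
Suppose also that $\mu \to 0$ or $K = 0$.
Then for large $N$, problem (\ref{eq_r}) has a unique divergence-free solution $r \in C^\infty([0,T]; H^\infty(\Rn))$, and
\[
\|\dt^l r\|_{H^m} = O(\mu \Lambda^l), \qquad l, m \geq 0.
\]
If $R$ is flat, then so is $r$.
\end{pp}

\begin{remark}\label{rm_slow}
Suppose $\Xi = 0$, all derivatives of $b, M$ are bounded uniformly in $N$, and $R \to 0$ in $C^\infty([0,T]; H^\infty)$.
Then $r \to 0$ in the same space.
Indeed, a null sequence in a Fr\'echet space is a bounded sequence multiplied by numbers $\mu_N \to 0$, and we can take $\Lambda = 1$.
\end{remark}

\section{The equation with a drift}\label{sec_drift}
The goal of this section is the following result, in which the transporting velocity may differ from the solution for $x_1 > c$.

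\begin{pp}\label{pp_drift}
Let $Q$ be a box and $c < c'$. Let $U, f$ be vector fields on $Q$ with $\dv U = 0$.
Suppose $\curl (\cN(U,U) - f)$ is flat and vanishes for $x_1 \leq c'$.
Then for any $k \geq 0$ and $\eta > 0$, there are divergence-free fields $w, S$ on $Q$ such that $w - U$ and $S$ are flat,
\begin{equation}\label{eq_CL}
\cN(w + S, w) \equiv f \quad \text{on } Q,
\end{equation}
and such that $S = 0$ and $|w - U|_k < \eta$ for $x_1 \leq c$.
\end{pp}

\subsection{Reduction to a linear problem}
We first show that it is enough to approximate by solutions of an equation with a given transporting velocity and no divergence condition.

\begin{lm}\label{lm_corr}
Let $Q' \Subset Q'' \subset \widehat Q$ be boxes.
Let $b$ be a divergence-free field on $\Rn$, bounded together with all its derivatives.
Let $W_j$ be fields on $\Rn$ such that $W_j - b$ is flat and tends to zero on $Q''$.
Then for large $j$ there are fields $b_j, w_j$ on $\Rn$ with the following properties.
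\begin{enumerate}[(a)]
\item $\cN(b_j, w_j) \equiv \cN(b, W_j)$ and $\dv b_j = 0$ on $\Rn$, and $\dv w_j = 0$ on $\widehat Q$.
\item $b_j - b$ and $w_j - b$ are flat, and $b_j - b$ has compact support.
\item $b_j = w_j$ on $Q'$, and $w_j \to b$ on $Q'$.
\end{enumerate}
\end{lm}
\begin{proof}
\textbf{Step 1.} We correct the divergence.
Fix a box $Q^*$ with $Q' \Subset Q^* \Subset Q''$.
Take $\chi_1, \chi_2 \in C_0^\infty(\Rn)$ with $\supp \chi_1 \subset Q''$, $\chi_1 = 1$ near $Q^*$, and $\chi_2 = 1$ near $\widehat Q$.
Let $z_j = W_j - b$.
The field $(I - \bP)(\chi_1 z_j)$ tends to zero in $C^\infty([0,T]; H^\infty)$.
The field $(I - \bP)((\chi_2 - \chi_1) z_j)$ is the gradient of a flat function $h_j$ which is harmonic near $Q^*$.

By Runge's theorem, a function harmonic near $Q^*$ is a limit in $C^\infty(Q^*)$ of harmonic polynomials.
Using a partition of unity in $t$, we approximate $\dt^j h_j$ in $C([0,T]; C^{j+1}(Q^*))$ by a finite combination of harmonic polynomials, with coefficients that are smooth in $t$ and vanish near $t = 0$.
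Integrating $j$ times from $t = 0$, we get a flat function $H_j$, harmonic in $\Rn$, with $|\nabla (h_j - H_j)|_j < 1/j$ on $Q^*$. Then
\[
v_j = z_j - (I - \bP)(\chi_2 z_j) + \nabla H_j
\]
is flat, satisfies $v_j \equiv z_j$, is divergence-free on $\widehat Q$, and tends to zero on $Q^*$.

\textbf{Step 2.} We make the two velocities agree on $Q'$.
Take $\chi, \chi_3 \in C_0^\infty(\Rn)$ supported in $Q^*$, with $\chi = 1$ near $Q'$ and $\chi_3 = 1$ on $\supp \chi$.
With a base point in $Q'$, define
\[
K v = \chi v + (\cA v) \nabla \chi.
\]
Then $Kv$ is supported in $\supp \chi$, depends only on $v|_{Q^*}$, and equals $v$ on $Q'$.
If $\dv v = 0$ on $Q^*$, then $Kv = \dv (\chi \cA v)$ is divergence-free.
Moreover, $K$ is bounded on $H^m$ for $m \geq m_0$.
Indeed, the function $x \mapsto v(x_s)$ is bounded by $\|v\|_{L^\infty}$, and its derivatives of order $m$ have $L^2$ norm at most $s^{m - n/2} \|v\|_{H^m}$.

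We look for $w_j = b + v_j + r$ and $b_j = b + K(v_j + r)$ with $\dv r = 0$.
Put $M_j = \chi_3 \curl (b + v_j)$. Then
\[
\cN(b_j, w_j) = \cN(b, b + v_j) + \dt r - \nu \Delta r + B(b + K v_j + K r, r) + M_j K r + M_j K v_j,
\]
and $\cN(b, b + v_j) \equiv \cN(b, W_j)$.
So it suffices to solve (\ref{eq_r}) with $\Xi = 0$, $K' = K$, the coefficients $b + K v_j$ and $M_j$, and the source $R = - M_j K v_j$.
These involve $v_j$ only on $Q^*$.
Hence the coefficients are bounded with all derivatives, while $R$ is flat and tends to zero.
Proposition \ref{pp_stab} and Remark \ref{rm_slow} give flat solutions $r \to 0$, and (a)--(c) follow.
\end{proof}

\subsection{Proof of Proposition \ref{pp_drift}}
Fix $c < c_1 < c_2 < c'$, and take a base point in $Q$ with minimal first coordinate.
By (\ref{eq_R}), the field $g = \cR(\cN(U,U) - f)$ is flat and vanishes for $x_1 \leq c'$.
We extend it by $E_Q$, and multiply it by a function of $x_1$ that equals $0$ for $x_1 \leq c_2$ and $1$ for $x_1 \geq c'$.
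We extend $U$ as $\dv E_Q \cA U$.
Finally we replace $f$ by $\cN(U,U) - g$, which changes it on $Q$ only by a gradient.
Thus we may assume that $U, f, g$ are compactly supported in $\Rn$, that $\dv U = 0$, and that
\begin{equation}\label{eq_g}
\cN(U,U) = f + g \ \text{ on } \Rn, \qquad g \text{ is flat}, \qquad \supp g \subset \{x_1 \geq c_2\}.
\end{equation}
Choose boxes with
\[
Q \cap \{x_1 \leq c\} \subset Q_0 \Subset Q_1 \Subset Q_2 \subset \{x_1 < c_1\}, \qquad Q \cup Q_2 \subset \widehat Q.
\]

\noindent\textbf{The case $\nu > 0$.}
Extend $U$ and $g$ to $t \in [0,T+1]$ with the same support properties in $x$, and with $g = 0$ near $t = T+1$.
Let $P = \dt - \nu \Delta + L_U$, which is a parabolic system with scalar principal part.
For a flat compactly supported field $F$, let $z[F] \in C^\infty([0,T+1]; H^\infty)$ solve $Pz = F$, $z(0) = 0$.
It is flat and depends continuously on $F$.
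Let $\omega$ be an open ball disjoint from $\widehat Q$.
We claim that there are fields $\gamma_j \in C_0^\infty((0,T+1) \times \omega)$ with $z[\gamma_j] \to z[g]$ on $[0,T] \times Q_2$.

Let $\ell$ be a continuous linear functional on $C^\infty([0,T] \times Q_2; \Rn)$ that annihilates $z[\gamma]$ for all such $\gamma$.
Then $\varphi(F) = \ell(z[F])$ defines a distribution on $(0,T+1) \times \Rn$ which vanishes on $(0,T+1) \times \omega$.
Let $\Omega = (0,T+1) \times (\Rn \setminus Q_2)$.
For $\psi \in C_0^\infty(\Omega)$ we have $\varphi(P\psi) = \ell(\psi) = 0$, so $P^* \varphi = 0$ in $\Omega$.
By parabolic regularity $\varphi$ is smooth in $\Omega$, and locally
\[
|\dt \varphi + \nu \Delta \varphi| \leq C (|\varphi| + |D\varphi|).
\]
A vector-valued solution of this inequality in a cylinder with connected base vanishes identically if it vanishes over a ball in the base, see \cite[Theorem 4.1]{ESS}.
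As $\Rn \setminus Q_2$ is connected, $\varphi = 0$ in $\Omega$.
By (\ref{eq_g}), cutting off $g$ near $t = 0$ approximates it with all derivatives by test fields in $\Omega$.
Therefore $\ell(z[g]) = 0$, and the claim follows from the Hahn--Banach theorem.

Now $W_j = U + z[\gamma_j - g]$ tends to $U$ on $Q_2$.
By (\ref{eq_lie}) and (\ref{eq_g}), we have $\cN(U, W_j) \equiv f$ on $Q$.
We apply Lemma \ref{lm_corr} with $b = U$, $Q' = Q_0$ and $Q'' = Q_2$.
For large $j$, the fields $w = w_j$ and $S = b_j - w_j$ have the required properties.

\smallskip
\noindent\textbf{The case $\nu = 0$.}
Here we repeatedly carry the support of $g$ out of $Q$, apply the force there, and carry it back.
This is in the spirit of the return method \cite{Co}, compare \cite[Lemma 7]{HLZ}.

Choose $d > 0$ such that $\supp g + d e_2$ does not meet $Q$.
For $j \geq 2$, divide $[0,T]$ into $j$ equal intervals, and mark a subinterval of length $T/j^2$ in the middle of each.
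Take smooth functions $\alpha_j, \beta_j$ of $t$, supported in the marked subintervals, with $0 \leq \alpha_j \leq d$ and $\beta_j \geq 0$, such that $\alpha_j = d$ on $\supp \beta_j$ and $\beta_j$ has integral $T/j$ over each marked subinterval.
Let $\vartheta(x_1)$ equal $0$ for $x_1 \leq c_1$ and $1$ for $x_1 \geq c_2$. Define
\[
\Phi_j(t,x) = x + \alpha_j(t) \vartheta(x_1) e_2, \qquad h_j = \Phi_j^* f - f + (\beta_j - 1) g.
\]
The field $h_j$ is flat and vanishes for $x_1 \leq c_1$.
The support of $\alpha_j$ has measure at most $T/j$, and $|\int_0^t (\beta_j - 1) \dd s| \leq T/j$.
After an integration by parts in the last term, we see that $\int_0^t h_j \dd s \to 0$ in every $C^m(\Rn)$, uniformly in $t$.

Let $z_j$ solve the transport equation $\dt z_j + L_U z_j = h_j$, $z_j(0) = 0$. It is flat.
The difference $z_j - \int_0^t h_j \dd s$ solves the same equation with the source $-L_U \int_0^t h_j \dd s$.
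Hence $z_j \to 0$ in every $C^m(\Rn)$, uniformly in $t$.
On $Q_2$ we have $\dt z_j = - L_U z_j$, so the time derivatives of $z_j$ also tend to zero there. By (\ref{eq_g}),
\[
\cN(U, U + z_j) \equiv \Phi_j^* f + \beta_j g \quad \text{on } \Rn.
\]
We apply Lemma \ref{lm_corr} with $b = U$, $W_j = U + z_j$, $Q' = Q_1$ and $Q'' = Q_2$, and we fix $j$ so large that $|w_j - U|_k < \eta/2$ on $Q_1$. Put
\[
W = (\Phi_j^{-1})^* w_j, \qquad b' = (\dt \Phi_j + (D\Phi_j) b_j) \circ \Phi_j^{-1}.
\]
By (\ref{eq_pull}), we have $\cN(b', W) \equiv f + \beta_j (\Phi_j^{-1})^* g$, and the last term vanishes on $Q$ by the choice of $d$.
The map $\Phi_j$ preserves volume, and it is the identity on $Q_1$ and for $t$ near $0$.
It follows that $\dv b' = 0$, that $W = b' = w_j$ on $Q_1$, and that $W - U$ and $b' - U$ are flat.
Also, $b'$ is bounded with all its derivatives.
We apply Lemma \ref{lm_corr} a second time, to $b'$ and the constant sequence $W$, with $Q' = Q_0$ and $Q'' = Q_1$.
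If $b_i', w_i'$ are the resulting fields, then $w = w_i'$ and $S = b_i' - w_i'$ have the required properties for large $i$. \qed

\section{Geometric optics constructions}\label{sec_goc}
We now turn a solution of (\ref{eq_CL}) into a solution of the original equation.
Given an integer $k \geq 0$, we fix $\sigma > 0$ and $\delta = \delta_k \in (0, 1/4]$ with
\begin{equation}\label{eq_const}
\sigma = \frac{1}{16(k+1)}, \qquad \theta \coloneqq 2\delta \Big( 1 + \log \frac{1}{\delta} \Big) \leq \frac{\sigma}{6}.
\end{equation}

\begin{pp}\label{pp_remove}
Let $Q \subset \{x_1 \leq 0\}$ be a box, and let $w, S$ be divergence-free fields on $Q$ satisfying (\ref{eq_CL}).
Suppose $S$ is flat and vanishes for $x_1 \leq -\delta_k$.
Then for any $\eta > 0$, there is a divergence-free field $u$ on $Q$ such that $\cN(u,u) \equiv f$, the difference $u - w$ is flat, and $|u - w|_k < \eta$ for $x_1 \leq -1$.
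\end{pp}

The proof takes the rest of this section. Let $N$ be a large integer and put
\[
\ep = e^{-\sigma N}, \qquad \text{so that} \qquad e^{\theta N} \leq \ep^{-1/6}, \qquad e^{-N/8} = \ep^{2k+2}.
\]
A \textit{profile} is a function $F(t,\tau,x)$ on $[0,T] \times (\mathbb{R}/2\pi\mathbb{Z}) \times Q$, depending on $N$.
We write $\av{F}$ for its mean in $\tau$, and $\cI F$ for the primitive in $\tau$ of $F - \av{F}$ with mean zero.
For $a \geq 0$, we say that $F \in \cM_a$ if each derivative of $F$ in $(t,\tau,x)$, including $F$ itself, is uniformly $O(\ep^{-a/6 - s})$ for every $s > 0$.
We say that $F \in \cW_a$ if $e^{-N x_1/8} F \in \cM_a$.
Powers of $N$ are $O(\ep^{-s})$, so both classes are stable under differentiation, as well as under $\av{\cdot}$ and $\cI$.
Since $x_1 \leq 0$ on $Q$, we have
\[
\cM_a \cdot \cM_{a'} \subset \cM_{a+a'}, \qquad \cW_a \cdot \cM_{a'} \subset \cW_{a+a'} \subset \cM_{a+a'}.
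\]

\subsection{The leading term}
We realize $S$ with exponentials that all decay at a rate comparable to $N$.
In the variable $e^{x_1}$, this is an approximation by incomplete polynomials in the sense of Lorentz \cite{Lo2}.

\begin{lm}\label{lm_X}
There is a flat real profile $X \in \cW_1$ with $\av{X} = 0$, which is the gradient of a harmonic function of $x$, such that
\[
S_N \coloneqq \tfrac12 \av{[X, \partial_\tau X]} \to S \quad \text{on } Q, \quad \text{as } N \to \infty.
\]
\end{lm}
\begin{proof}
\textbf{Step 1.} We approximate $S$ by a sum of exponentials.
Let $A = \cA S$, for a base point in $Q$ with minimal first coordinate.
Then $A$ is flat and antisymmetric, it vanishes for $x_1 \leq -\delta$, and $\dv A = S$.
By $E_Q$, a cutoff in $x_1$, and periodization, we extend $A$ so that it vanishes for $x_1 \leq -2\delta$ and is periodic in $x_2, \ldots, x_n$.
Write $A = \sum_\xi A_\xi(t,x_1) e^{i \xi \cdot x}$, where $\xi$ runs over a lattice in $\{\xi_1 = 0\}$.
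Let $\chi$ equal $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and define
\[
A^N = \chi(Nt)^2 \sum_{|\xi| \leq N/4} e^{i \xi \cdot x} \sum_{l=1}^N A_\xi \Big( t, \log \frac{l}{N} \Big) \binom{N}{l} e^{l x_1} (1 - e^{x_1})^{N-l}.
\]
The inner sum is the $N$th Bernstein polynomial of the function $s \mapsto A_\xi(t, \log s)$, which is smooth on $[0,1]$, evaluated at $s = e^{x_1}$.
The Bernstein operators are uniformly bounded on each $C^m([0,1])$ and converge strongly to the identity there \cite[Chapter 1]{Lo1}.
By Taylor's formula, the same is true of multiplication by $\chi(Nt)^2$ on flat functions.
As $A_\xi$ decays rapidly in $\xi$ with all derivatives, $A^N \to A$ on $Q$.
Hence the real field $\dv A^N$ converges to $S$ on $Q$.

Only the indices $l \geq e^{-2\delta} N \geq (1 - 2\delta) N$ contribute to $A^N$.
When we expand $(1 - e^{x_1})^{N-l}$, the absolute values of the numerical coefficients add up to at most
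\[
\sum_{0 \leq j \leq 2\delta N} \binom{N}{j} 2^j \leq \delta^{-2\delta N} \sum_{j=0}^N \binom{N}{j} (2\delta)^j = \delta^{-2\delta N} (1 + 2\delta)^N \leq e^{\theta N}.
\]
Consequently,
\begin{equation}\label{eq_sum}
\dv A^N = \chi(Nt)^2 \sum_\kappa s_\kappa(t) e^{\kappa \cdot x}, \qquad \kappa \cdot s_\kappa = 0, \qquad |\dt^m s_\kappa| \leq C_m N e^{\theta N},
\end{equation}
where the sum is over $O(N^n)$ vectors $\kappa = \lambda e_1 + i \xi$ with $N/2 \leq \lambda \leq N$, $\xi_1 = 0$ and $|\xi| \leq \lambda/2$.
The dot product is bilinear, and $\kappa \cdot s_\kappa = 0$ follows from the antisymmetry of $A_\xi$.

\textbf{Step 2.} We write each term in (\ref{eq_sum}) by means of brackets.
Fix $\kappa$. For $j = 2, \ldots, n$, let
\[
v_j = \lambda e_j - i \xi_j e_1, \qquad \gamma_j = \Big( \frac{\lambda^2 - |\xi|^2}{\lambda^2 - \xi_j^2} \Big)^{1/2} \in [\tfrac12, 1], \qquad \zeta_j^\pm = \tfrac12 (\kappa \pm i \gamma_j v_j).
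\]
Since $\kappa \cdot s_\kappa = 0$, we have $s_\kappa = \lambda^{-1} \sum_{j \geq 2} (s_\kappa \cdot e_j) v_j$.
Since $\kappa \cdot v_j = 0$ and $\gamma_j^2 \, v_j \cdot v_j = \kappa \cdot \kappa$, we have $\zeta_j^\pm \cdot \zeta_j^\pm = 0$.
Thus $e^{\zeta_j^\pm \cdot x}$ is harmonic, and
\[
[\nabla e^{\zeta_j^- \cdot x}, \nabla e^{\zeta_j^+ \cdot x}]
= (\zeta_j^- \cdot \zeta_j^+)(\zeta_j^+ - \zeta_j^-) e^{\kappa \cdot x}
= \tfrac{i}{2} \gamma_j (\lambda^2 - |\xi|^2) \, v_j e^{\kappa \cdot x}.
\]
Furthermore, $\operatorname{Re} \zeta_j^\pm = \frac12 (\lambda \pm \gamma_j \xi_j) e_1$ with $\frac12 (\lambda \pm \gamma_j \xi_j) \geq N/8$, so that $e^{\zeta_j^\pm \cdot x} \in \cW_0$.
We put one factor $\chi(Nt)$ into each entry of the bracket and take real parts, using
$\operatorname{Re} [v,v'] = [\operatorname{Re} v, \operatorname{Re} v'] - [\operatorname{Im} v, \operatorname{Im} v']$.
This gives
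\[
\dv A^N = \sum_{l=1}^{l_N} [a_l, a_l'], \qquad l_N = O(N^n),
\]
where $a_l(t,x)$ and $a_l'(t,x)$ are flat real harmonic gradients that belong to $\cW_1$, uniformly in $l$. Finally, let
\[
X = \sum_{l=1}^{l_N} \Big( \frac{2}{l} \, a_l \cos l\tau + a_l' \sin l\tau \Big).
\]
Then $X \in \cW_1$, and orthogonality in $\tau$ gives $\frac12 \av{[X, \partial_\tau X]} = \sum_l [a_l, a_l'] = \dv A^N$.
\end{proof}

Put $V = \partial_\tau X \in \cW_1$.
The $\tau$-derivatives of $(X \cdot \nabla) X$ and of $L_X L_X$ have mean zero.
Together with (\ref{eq_lie}), this shows that for any field $v$ independent of $\tau$,
\begin{equation}\label{eq_stokes}
\av{(V \cdot \nabla) X} = -S_N, \qquad
-\av{B(V, B(X,v))} \equiv \tfrac12 \av{L_X L_V - L_V L_X} v \equiv B(S_N, v).
\end{equation}

Next we adjust $w$ to the drift $S_N$. We solve (\ref{eq_r}) with $\Xi = 0$, $K = K' = I$, and
\[
b = E_Q(w + S_N), \qquad M = E_Q \curl w, \qquad R = -E_Q B(S_N - S, w).
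\]
By Remark \ref{rm_slow} and (\ref{eq_CL}), for large $N$ we obtain a divergence-free field $w_0 = w + r$ on $Q$ with
\begin{equation}\label{eq_w0}
\cN(w_0 + S_N, w_0) \equiv f, \qquad w_0 - w \text{ is flat}, \qquad w_0 \to w \text{ on } Q.
\end{equation}

\subsection{The higher order terms}
Let $J = 4k + 6$. We look for an approximate solution
\begin{equation}\label{eq_ansatz}
\ua(t,x) = \Big( \ep^{-1} V + \sum_{j=0}^J \ep^j w_j \Big) \Big|_{\tau = t/\ep^2}, \qquad w_j = \bar w_j(t,x) + \tilde w_j(t,\tau,x),
\end{equation}
where $\av{\tilde w_j} = 0$ and $\tilde w_0 = 0$.
With $\dt$ acting on profiles at fixed $\tau$, define
\[
F_{-1} = 0, \qquad F_0 = \cN(w_0, w_0) - f, \qquad F_j = (\dt - \nu \Delta) w_j + \sum_{i=0}^j B(w_i, w_{j-i}), \quad j \geq 1.
\]
As $V$ is a gradient, modulo gradients it enters $\cN(\ua, \ua)$ only through the first argument of $B$.
The equation at order $\ep^j$ is therefore
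\begin{equation}\label{eq_order}
\partial_\tau w_{j+2} + B(V, w_{j+1}) + F_j \equiv 0, \qquad j \geq -1.
\end{equation}

The Leray projection would destroy the exponential weight. In its place we use
\[
\Pi F = F - \nabla G_{N/8} \dv F,
\]
where $G_{N/8}$ is given by Lemma \ref{lm_green}.
Then $\Pi F \equiv F$ and $\dv \Pi F = 0$.
The operator $\Pi$ acts only in $x$ and maps $\cW_a$ to itself. We set
\begin{equation}\label{eq_osc}
\tilde w_{j+1} = - \Pi \, \cI \big( B(V, w_j) + F_{j-1} \big), \qquad j \geq 0.
\end{equation}
With this choice, (\ref{eq_order}) reduces to its mean $\av{B(V, \tilde w_{j+1})} + \av{F_j} \equiv 0$, which is trivial for $j = -1$.
For $j \geq 0$, we have
\[
\tilde w_{j+1} \equiv - B(X, \bar w_j) - \cI \big( B(V, \tilde w_j) + F_{j-1} \big).
\]
By (\ref{eq_stokes}), the mean equation for $j = 0$ is exactly the equation in (\ref{eq_w0}). For $j \geq 1$ it reads
\begin{equation}\label{eq_mean}
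\begin{aligned}
&(\dt - \nu \Delta) \bar w_j + B(w_0 + S_N, \bar w_j) + B(\bar w_j, w_0) \\
&\qquad \equiv \big\langle B \big( V, \cI (B(V, \tilde w_j) + F_{j-1}) \big) \big\rangle - \sum_{i=1}^{j-1} \av{B(w_i, w_{j-i})}.
\end{aligned}
\end{equation}

We claim that (\ref{eq_osc}) and (\ref{eq_mean}) can be solved successively by flat divergence-free profiles with
\begin{equation}\label{eq_classes}
\tilde w_j \in \cW_{3j-2}, \qquad \bar w_j \in \cM_{3j}, \qquad j \geq 1.
\end{equation}
Suppose $w_0, \ldots, w_{j-1}$ have been found.
Every term of $F_{j-1}$ that depends on $\tau$ contains a factor $\tilde w_i$ or a derivative of it.
Hence $\cI F_{j-1}$ is flat and belongs to $\cW_{3j-3}$.
Also, $B(V, w_{j-1})$ is flat and belongs to $\cW_{3j-2}$.
So (\ref{eq_osc}) gives $\tilde w_j$ as claimed.
The right-hand side of (\ref{eq_mean}) is now known, is flat, and belongs to $\cM_{3j}$.
The coefficients $w_0 + S_N$ and $\curl w_0$ are bounded with all derivatives, uniformly in $N$.
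We extend the coefficients and the right-hand side by $E_Q$, and apply Proposition \ref{pp_stab} with $\Xi = 0$, $K = 0$, $K' = I$, $\Lambda = 1$ and $\mu = \ep^{-j/2 - s}$, for any $s > 0$.
This gives $\bar w_j$ and proves the claim.

Since (\ref{eq_order}) holds for $j \leq J - 2$, we have $\cN(\ua, \ua) - f \equiv R_J|_{\tau = t/\ep^2}$, where
\[
R_J = \ep^{J-1} \big( B(V, w_J) + F_{J-1} \big) + \ep^J F_J + \sum_{i, j \leq J, \ i + j > J} \ep^{i+j} B(w_i, w_j).
\]
This profile is flat.
By (\ref{eq_classes}), all its derivatives in $(t,\tau,x)$ are $O(\ep^{J/2 - 7/6 - s})$, and in particular $O(\ep^{2k+1})$.

\subsection{The remainder term}
Let $Z = -\cI((V \cdot \nabla) X) \in \cM_2$. By (\ref{eq_stokes}), we have $\partial_\tau Z + (V \cdot \nabla) X = -S_N$. Define
\[
\Xi = E_Q (\ep X + \ep^2 Z) \big|_{\tau = t/\ep^2},
\]
and let $Y$ be given by (\ref{eq_Y}). For all $l, m \geq 0$ and $s > 0$,
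\[
\|\dt^l \Xi\|_{C^m} = O(\ep^{5/6 - 2l - s}), \qquad \|\dt^l Y\|_{C^m} = O(\ep^{-7/6 - 2l - s}).
\]
From the identity $Y = \dt \Xi + (D\Xi) \dt \Xi + (D\Xi)^2 Y$, we find that on $Q$, with all derivatives in $x$,
\[
Y = \ep^{-1} V + \partial_\tau Z + (V \cdot \nabla) X + O(\ep^{1/3}) = \ep^{-1} V - S_N + O(\ep^{1/3}).
\]
In the same sense, (\ref{eq_classes}) gives $\ua = \ep^{-1} V + w_0 + O(\ep^{1/3})$.
Recall that $\curl V = 0$. It follows that
\[
b = E_Q (\ua - Y|_Q), \qquad M = E_Q \curl \ua
\]
are bounded with all derivatives in $x$, uniformly in $N$.
Each derivative in $t$ costs at most a factor $\ep^{-2}$ in these estimates.
Therefore Proposition \ref{pp_stab} applies with
\[
K = K' = I, \qquad R = -E_Q R_J|_{\tau = t/\ep^2}, \qquad \Lambda = \ep^{-2}, \qquad \mu = \ep^{2k+1}.
\]
For large $N$ it gives a flat divergence-free solution $r$ of (\ref{eq_r}), with $|r|_k = O(\ep)$.

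Let $u = \ua + r$. On $Q$ we have $\dv u = 0$ and $Y + b = \ua$, so
\[
\cN(u,u) = \cN(\ua, \ua) + \dt r - \nu \Delta r + B(\ua + r, r) + B(r, \ua) \equiv f.
\]
Every term in
\[
u - w = (w_0 - w) + \sum_{j=1}^J \ep^j \bar w_j + r + \Big( \ep^{-1} V + \sum_{j=1}^J \ep^j \tilde w_j \Big) \Big|_{\tau = t/\ep^2}
\]
is flat.
The first three terms tend to zero in $C^k([0,T] \times Q)$, by (\ref{eq_w0}), (\ref{eq_classes}) and the bound for $r$.
The profile in the last term belongs to $\ep^{-1} \cW_1$.
For $x_1 \leq -1$, the derivatives of this term of order at most $k$ are thus
\[
O(\ep^{-2k} \ep^{-7/6 - s} e^{-N/8}) = O(\ep^{5/6 - s}).
\]
Taking $N$ large finishes the proof of Proposition \ref{pp_remove}. \qed

\section{The existence of global solutions}\label{sec_global}
\subsection{Enlarging a box}
The two preceding sections combine into the following statement.

\begin{pp}\label{pp_step}
Let $k \geq 0$, and let $Q \subset \{x_1 \leq 0\}$ be a box.
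Let $U, f$ be fields on $Q$ with $\dv U = 0$.
Suppose $\curl (\cN(U,U) - f)$ is flat and vanishes for $x_1 \leq -\delta_k/2$.
Then for any $\eta > 0$, there is a divergence-free field $u$ on $Q$ such that $\cN(u,u) \equiv f$, the difference $u - U$ is flat, and $|u - U|_k < \eta$ for $x_1 \leq -1$.
\end{pp}
\begin{proof}
Apply Proposition \ref{pp_drift} with $c = -\delta_k$ and $c' = -\delta_k/2$, and then Proposition \ref{pp_remove}, each with tolerance $\eta/2$.
\end{proof}

The equation is invariant under Euclidean motions, so this result can be used at any face of any box.

\begin{pp}\label{pp_slab}
Let $G, f$ be smooth fields on $[0,T] \times \Rn$ with $\dv G = 0$, and suppose $\curl (\cN(G,G) - f)$ is flat.
Then there is a smooth divergence-free field $u$ on $[0,T] \times \Rn$ such that $\cN(u,u) \equiv f$ and $u - G$ is flat.
\end{pp}
\begin{proof}
Call a field $u$ on a box \textit{admissible} if $\dv u = 0$, $\cN(u,u) \equiv f$, and $u - G$ is flat.
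On the box $[-\delta_0/4, 0] \times [-1,1]^{n-1}$, the vanishing condition of Proposition \ref{pp_step} with $k = 0$ is empty.
Taking $U = G$, we obtain an admissible field on this box.

Now suppose $u'$ is admissible on a box $Q'$, and let $Q$ be obtained by moving one face of $Q'$ outward by at most $\delta_k/2$. The field
\[
U = G + \dv E_{Q'} \cA (u' - G)
\]
is divergence-free and equals $u'$ on $Q'$, and $U - G$ is flat.
Hence $\curl (\cN(U,U) - f)$ is flat on $Q$ and vanishes on $Q'$.
Proposition \ref{pp_step} gives an admissible field $u$ on $Q$ such that $|u - u'|_k$ is as small as we wish at distance at least $1$ from the new face.

Since $\delta_k$ depends only on $k$, for fixed $k$ finitely many of these steps lead from any box to any larger box.
We can therefore construct admissible fields $u^j$ on $[-j,j]^n$, for $j \geq 2$, such that
\[
|u^{j+1} - u^j|_j \leq 2^{-j} \quad \text{on } [0,T] \times [-j+1, j-1]^n.
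\]
They converge in $C^\infty([0,T] \times \Rn)$, and the limit has the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We extend $u$ in $t$ to a smooth field $G$ on $[0,T+1] \times \Rn$ by the method of \cite{Se}.
This extension acts only in $t$, so $\dv G = 0$.
The field $\curl (\cN(G,G) - f)$ vanishes for $t \leq T$, and hence to infinite order at $t = T$.
Proposition \ref{pp_slab}, applied on $[T,T+1]$, gives a solution with the same Taylor series as $u$ at $t = T$.
Together they form a smooth solution on $[0,T+1] \times \Rn$.
Repeating this, we obtain a smooth divergence-free extension of $u$ with $\cN(u,u) \equiv f$ on $[0,\infty) \times \Rn$.
Formula (\ref{eq_R}) provides a smooth pressure.
After the addition of a smooth function of $t$, it agrees with $p$ for $t \leq T$. \qed

\subsection{Proof of Theorem \ref{thm1}}
Starting from $u_0$, define recursively
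\[
u_{j+1} = \nu \Delta u_j + \dt^j f(0, \cdot) - \sum_{i=0}^j \binom{j}{i} B(u_i, u_{j-i}) - \nabla q_j,
\]
where $q_j \in C^\infty(\Rn)$ is chosen so that $\dv u_{j+1} = 0$.
This is possible because $\Delta$ maps $C^\infty(\Rn)$ onto itself \cite{Ma}.
Let $\chi \in C_0^\infty(\mathbb{R})$ equal $1$ near $0$.
As in Borel's lemma, if the numbers $t_j > 0$ decrease fast enough, the series
\[
G(t,x) = \sum_{j \geq 0} \chi(t/t_j) \frac{t^j}{j!} u_j(x)
\]
converges in $C^\infty([0,1] \times \Rn)$.
Then $\dv G = 0$ and $\dt^j G(0, \cdot) = u_j$, so $\curl (\cN(G,G) - f)$ is flat.
Proposition \ref{pp_slab} and (\ref{eq_R}) give a smooth solution on $[0,1] \times \Rn$ with initial velocity $u_0$.
By Theorem \ref{thm2}, it extends to all $t \geq 0$. \qed

\section{Appendix}
Here we prove Proposition \ref{pp_stab}.
We write $\|\cdot\|_m$ and $(\cdot,\cdot)_m$ for the norm and the inner product of $H^m(\Rn)$, and we take $m \geq m_0$.

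\smallskip
\noindent\textbf{Step 1.} We solve the problem locally for fixed $N$.
If $\dv v = 0$, integration by parts gives
\[
\int B(a,v) \cdot v \dd x = \int \Big( v \cdot (Da) v - \frac12 (\dv a) |v|^2 \Big) \dd x.
\]
We apply this to $\partial^\alpha v$ for $|\alpha| \leq m$, and estimate the commutators by the Leibniz rule and the Moser inequalities.
Since $H^{m_0} \subset C^1$, we obtain
\begin{equation}\label{eq_moser}
|(B(a + a', v), v)_m| \leq C_m (\|a\|_{C^m} + \|a'\|_{m_0}) \|v\|_m^2 + C_m \|a'\|_m \|v\|_{m_0} \|v\|_m.
\end{equation}
We use (\ref{eq_moser}) with $a = Y + b$ and $a' = Kr$ in the usual energy method \cite[Chapter 3]{MB}, estimating differences of approximate solutions in $H^{m_0}$.
This gives a unique local divergence-free solution of (\ref{eq_r}), smooth in $t$ with values in $H^\infty$.
It can be continued as long as $\|r\|_{m_0}$ stays bounded.

\smallskip
\noindent\textbf{Step 2.} We eliminate $Y$.
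For large $N$, the map $\Psi = \mathrm{id} - \Xi$ is a diffeomorphism of $\Rn$ at each time.
Let $\Phi = \Psi^{-1}$.
Then $\Phi - \mathrm{id} \to 0$ in every $C^m$, and differentiating $\Psi \circ \Phi = \mathrm{id}$ in $t$ gives $\dt \Phi = Y \circ \Phi$.
Set $v = \bP \Phi^* r$.
Pullbacks preserve the kernel of $\bP$, so $r = \bP \Psi^* v$.
Thus $\|r\|_m$ and $\|v\|_m$ are comparable, uniformly in $N$.

The operator $\cL = \Delta - \nabla \dv$ annihilates gradients, so $\Delta r = \cL \Psi^* v$.
By (\ref{eq_pull}), equation (\ref{eq_r}) becomes
\[
\dt v + \bP B(a + a', v) = \bP \Phi^* (\nu \cL \Psi^* v - M K' r + R),
\]
where now
\[
a = (D\Phi)^{-1} (b \circ \Phi), \qquad a' = (D\Phi)^{-1} ((Kr) \circ \Phi).
\]
We have $\|a\|_{C^m} \leq C_m$ and $\|a'\|_m \leq C_m \|v\|_m$, with constants independent of $N$.
The difference $\Phi^* \cL \Psi^* - \cL$ is a differential operator of order two whose coefficients tend to zero with all derivatives in $x$.
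After one integration by parts, for $N$ large depending on $m$, we get
\[
(\Phi^* \cL \Psi^* v, v)_m \leq - \|Dv\|_m^2 + o(1) \|v\|_{m+1}^2 \leq \|v\|_m^2.
\]
Together with (\ref{eq_moser}), this yields
\begin{equation}\label{eq_gron}
\frac{\mathrm{d}}{\mathrm{d}t} \|v\|_m^2 \leq C_m (1 + \|v\|_{m_0}) \|v\|_m^2 + C_m \mu^2,
\end{equation}
where $C_m$ is independent of $N$, and the term $\|v\|_{m_0}$ is absent if $K = 0$.

\smallskip
\noindent\textbf{Step 3.} We close the estimates.
Take $m = m_0$ in (\ref{eq_gron}).
Gr\"onwall's inequality gives $\|v\|_{m_0} \leq C\mu$, unconditionally if $K = 0$, and otherwise as long as $\|v\|_{m_0} \leq 1$.
In the second case $\mu \to 0$, so this condition persists when $N$ is large.
In both cases the solution exists on $[0,T]$.
Then (\ref{eq_gron}) gives $\|r\|_m = O(\mu)$ for every $m$.

Finally, suppose $\|\dt^i r\|_m = O(\mu \Lambda^i)$ for all $m$ and all $i \leq l$.
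We differentiate (\ref{eq_r}) $l$ times in $t$.
In the resulting expression for $\dt^{l+1} r$, the source and the linear terms are $O(\mu \Lambda^{l+1})$ in every $H^m$.
The quadratic term, if present, is $O(\mu^2 \Lambda^l)$.
The bound for all time derivatives follows by induction.
If $R$ is flat, the same induction shows that $\dt^l r(0) = 0$ for all $l$. \qed

\begin{thebibliography}{99}

\bibitem{Ca} A.~P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Rio de Janeiro, 1980, 65--73.

\bibitem{CH} A. Cheskidov and H. Hou, Global existence of smooth solutions to the Navier--Stokes equations for initial data with infinite energy, arXiv:2610.18797.

\bibitem{CK} D. Cobb and H. Koch, Unbounded Yudovich solutions of the Euler equations, arXiv:2410.05054.

\bibitem{Co} J.-M. Coron, On the controllability of 2-D incompressible perfect fluids, \emph{J. Math. Pures Appl.} 75 (1996), 155--188.

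\bibitem{CL} A.~D.~D. Craik and S. Leibovich, A rational model for Langmuir circulations, \emph{J. Fluid Mech.} 73 (1976), 401--426.

\bibitem{DKSU} D. Dos Santos Ferreira, C.~E. Kenig, J. Sj\"ostrand and G. Uhlmann, On the linearized local Calder\'on problem, \emph{Math. Res. Lett.} 16 (2009), 955--970.

\bibitem{EGP} A. Enciso, M.~\'A. Garc\'ia-Ferrero and D. Peralta-Salas, Approximation theorems for parabolic equations and movement of local hot spots, \emph{Duke Math. J.} 168 (2019), 897--939.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, $L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness, \emph{Russian Math. Surveys} 58 (2003), 211--250.

\bibitem{Fe} C.~L. Fefferman, Existence and smoothness of the Navier--Stokes equation, in \emph{The Millennium Prize Problems}, Clay Math. Inst., 2006, 57--67.

\bibitem{FI} A.~V. Fursikov and O.~Yu. Imanuvilov, Exact controllability of the Navier--Stokes and Boussinesq equations, \emph{Russian Math. Surveys} 54 (1999), 565--618.

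\bibitem{GIM} Y. Giga, K. Inui and S. Matsui, On the Cauchy problem for the Navier--Stokes equations with nondecaying initial data, \emph{Quad. Mat.} 4 (1999), 27--68.

\bibitem{Gl} O. Glass, Exact boundary controllability of 3-D Euler equation, \emph{ESAIM Control Optim. Calc. Var.} 5 (2000), 1--44.

\bibitem{Ha} P. H\"ahner, A periodic Faddeev-type solution operator, \emph{J. Differential Equations} 128 (1996), 300--308.

\bibitem{HS} M. Hieber and O. Sawada, The Navier--Stokes equations in $\Rn$ with linearly growing initial data, \emph{Arch. Ration. Mech. Anal.} 175 (2005), 269--285.

\bibitem{HiS} M. Higaki and F. Sueur, A Runge-type approximation theorem for the 3D unsteady Stokes system, arXiv:2408.17228.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{HLZ} F. Huang, Z. Liu and Y. Zhuo, Global controllability of the Navier--Stokes equations with no-slip walls, arXiv:2612.21185.

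\bibitem{Is} V. Isakov, Completeness of products of solutions and some inverse problems for PDE, \emph{J. Differential Equations} 92 (1991), 305--316.

\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{Lo1} G.~G. Lorentz, \emph{Bernstein Polynomials}, University of Toronto Press, 1953.

\bibitem{Lo2} G.~G. Lorentz, Approximation by incomplete polynomials (problems and results), in \emph{Pad\'e and Rational Approximation}, Academic Press, 1977, 289--302.

\bibitem{MB} A.~J. Majda and A.~L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Ma} B. Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, \emph{Ann. Inst. Fourier} 6 (1956), 271--355.

\bibitem{MT} R. McOwen and P. Topalov, The viscosity limit of fluid flows with growth/decay conditions at infinity, arXiv:2412.05715.

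\bibitem{O1} OpenAI, Finite time blowup for Navier--Stokes, manuscript, September 2026.

\bibitem{O2} OpenAI, Finite time blowup for the Euler equation, manuscript, September 2026.

\bibitem{Se} R.~T. Seeley, Extension of $C^\infty$ functions defined in a half space, \emph{Proc. Amer. Math. Soc.} 15 (1964), 625--626.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.

\bibitem{Ta} T. Tao, Localisation and compactness properties of the Navier--Stokes global regularity problem, \emph{Anal. PDE} 6 (2013), 25--107.

\bibitem{YK} C. Yang and B. Khesin, Averaging, symplectic reduction, and central extensions, arXiv:1806.01755.

\bibitem{Zh} F. Zheng, Finite-time blowup of the Euler equation without forcing, arXiv:2610.02509.

\end{thebibliography}

\end{document}
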